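\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Negative Pressures and Energies in Inhomogeneously Magnetized and Casimir Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-loop electron-positron vacuum in a static magnetic field of fixed direction and arbitrary smooth profile. The field may be strong, may vary within a Compton wavelength and may change sign. It is proved that the renormalized energy is always negative and never exceeds its second order value. Integrated over the cross section, the pressure along the field is positive, whereas the mean transverse pressure is negative and larger in modulus than the energy. Explicit lower bounds are also given. Both the energy and the transverse pressure are concave functionals of the field, so that the Heisenberg-Euler values are the largest possible for a given mean field. The energy induced by the field remains negative and concave between Casimir plates normal to it, at any temperature. The proof combines bosonization with a correlation inequality, and gives a sharp quadratic bound on the massive two-dimensional Dirac determinant.
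\end{abstract}
\maketitle

\section{Introduction}

A pair of Casimir plates and a magnetic field of fixed direction both split the vacuum into a tower of lower-dimensional fields of increasing mass. For the plates, the mass comes from the quantized normal momentum. For the magnetic field, the frequency and the longitudinal momentum combine with the electron mass $m$ into the mass of a Dirac field on the transverse plane.

P\'erez Rojas and Rodr\'iguez Querts \cite{PR} studied these two vacua in parallel. For a constant field they found, from the Heisenberg-Euler formula \cite{HE}, a negative energy, a positive pressure along the field and a negative pressure across it, and they applied the result to random domains of constant field. Two-loop corrections in a strong constant field were considered in \cite{Villalba}. All this rests on the Landau spectrum. For a general profile the spectrum is unknown, and the signs depend on a competition between orbital diamagnetism, spin paramagnetism and charge renormalization.

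For inhomogeneous fields one has the derivative expansion \cite{CDD} and a solvable family of profiles \cite{solvable}. Negative energies were found numerically for particular flux tubes \cite{tubes,Graham}. The closest general results are those of Fry. He expressed the energy as an integral over the squared mass $s$ of $W(s)$, which is minus the logarithm of the two-dimensional Dirac determinant \cite{Fry92}. For fields of one sign he proved \cite{Fry96}
\begin{equation}
W(s)\le\frac{1}{4\pi}\int d^2x\left[(s+|B|)\ln\Big(1+\frac{|B|}{s}\Big)-|B|\right]\le\frac{\|B\|^2}{4\pi s}.\label{fry}
\end{equation}
Here and below $\hbar=c=1$, the charge is absorbed in $B$, and $\|B\|^2=\int d^2x\,B^2$. Related bounds are reviewed in \cite{FryRev}, and the sign of the energy is known for asymptotically strong fields \cite{Fry96,Fry11}. At large $s$, however, the middle term of (\ref{fry}) behaves as $\|B\|^2/8\pi s$, while renormalization subtracts only $\|B\|^2/12\pi s$. The difference is positive and not integrable, so (\ref{fry}) does not fix the sign of the energy in general.

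We shall prove that $W(s)\le\|B\|^2/12\pi s$, where the constant is optimal, and that the difference of the two sides is a convex functional of $B$. The field is ${\bf B}=(0,0,B(x_1,x_2))$, with $B$ any nonzero smooth function of compact support, of arbitrary flux. Let $b=\sup|B|$. For the energy $\Omega$ per unit length, its second order part $\Omega_2$, and the pressures $P_3$, $P_\perp$ integrated over the cross section, the outcome is
\begin{gather}
\Omega_2-\frac{\|B\|^2}{48\pi^2}\ln\Big(1+\frac{5b^2}{m^4}\Big)\le\Omega\le\Omega_2<0,\label{main1}\\
P_3=-\Omega>0,\qquad \Omega-\frac{\|B\|^2}{24\pi^2}\le P_\perp<\Omega .\label{main2}
\end{gather}
Convexity then allows us to treat random fields, plates and finite temperature.

Two ingredients are borrowed. One is Coleman's equivalence of the massive Dirac and sine-Gordon fields \cite{Coleman}, in the form proved by Bauerschmidt and Webb \cite{BW} (see \cite{BMW} for point fluxes). The other is the rotation and Cauchy-Schwarz argument of Regev and Stephens-Davidowitz for Gaussians on lattices \cite{RSD}, which we carry over to the sine-Gordon measure by means of Ginibre's duplicated variables \cite{Ginibre}. The earlier sine-Gordon inequalities of Fr\"ohlich and Park \cite{FP}, as used in \cite{BW}, bound $W$ by its massless value, which does not decrease with $s$.

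\section{Vacuum zero point energies}

Let $B=\partial_1A_2-\partial_2A_1$, and let $D=\sigma\cdot(p-A)$ be the Dirac operator on the plane, so that $D^2=(p-A)^2-\sigma_3B\ge0$. The field enters through
\begin{equation}
K(t)=\int d^2x\,\kappa(t,x),\qquad \kappa(t,x)={\rm tr}\,e^{-tD^2}(x,x)-\frac{1}{2\pi t}.
\end{equation}
The heat kernel expansion gives $K=t\|B\|^2/6\pi+O(t^2)$ for small $t$, and $K$ grows at most polynomially for large $t$ (see the Appendix). With the charge renormalized on shell, the one-loop energy per unit length is \cite{Schwinger}
\begin{equation}
\Omega=\frac{1}{4\pi}\int_0^\infty\frac{dt}{t^2}\,e^{-m^2t}\Big[K(t)-\frac{t\|B\|^2}{6\pi}\Big].\label{Om}
\end{equation}
Following \cite{Fry92}, we introduce
\begin{equation}
W(s)=\frac12\int_0^\infty\frac{dt}{t}\,e^{-st}K(t),\qquad R(s)=\frac{\|B\|^2}{12\pi s}-W(s),\label{WR}
\end{equation}
in terms of which
\begin{equation}
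\Omega=-\frac{1}{2\pi}\int_{m^2}^\infty ds\,R(s).\label{OmR}
\end{equation}

Write $\int_k=\int d^2k/(2\pi)^2$ and $v=u(1-u)$. The terms of second order in $B$ are given by the usual vacuum polarization,
\begin{equation}
K_2=\frac{t}{\pi}\int_k|\hat B|^2\int_0^1du\,v\,e^{-vtk^2},\qquad
W_2=\frac{1}{2\pi}\int_k|\hat B|^2\int_0^1\frac{v\,du}{s+vk^2}.\label{W2}
\end{equation}
We split $R$ accordingly,
\begin{equation}
R=R_2+N,\qquad N=W_2-W,\qquad R_2=\int_k|\hat B|^2q(s,k),\label{split}
\end{equation}
where, since $\int_0^1v\,du=1/6$,
\begin{equation}
q(s,k)=\frac{1}{2\pi}\int_0^1du\,v\Big[\frac1s-\frac{1}{s+vk^2}\Big].
\end{equation}
Thus $R_2$ is a positive definite quadratic form, and it contributes
\begin{equation}
\Omega_2=-\int_k|\hat B|^2\,\Pi(k^2)<0,\qquad \Pi(k^2)=\frac{1}{4\pi^2}\int_0^1du\,v\ln\Big(1+\frac{vk^2}{m^2}\Big).\label{Om2}
\end{equation}
The difficulty lies in $N$, which contains all loops with four or more field insertions.

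For a constant field, $\kappa=(Bt\coth Bt-1)/2\pi t$. The density of $R$ is then
\begin{equation}
r(s;B)=-\frac{1}{4\pi}\int_0^\infty\frac{dt}{t^2}\,e^{-st}\Big[Bt\coth Bt-1-\frac{B^2t^2}{3}\Big],\label{r}
\end{equation}
and (\ref{OmR}) gives the Heisenberg-Euler energy density $\Omega_{0e}(B)$.

\section{The energy-momentum tensor}

The integrated stresses are the response of the energy to a uniform change of the metric at fixed $A_\mu$, that is, to a dilation in which the flux is frozen (the role of this condition is discussed in \cite{Bali}). A dilation along $x_3$ leaves the profile unchanged, so that
\begin{equation}
P_3=\int d^2x\,{\cal T}_{33}=-\Omega .\label{P3}
\end{equation}

A dilation of transverse areas by a factor $\lambda$ replaces $B$ by $B_\lambda(x)=\lambda^{-1}B(x/\sqrt\lambda)$. It takes $K(t)$ into $K(t/\lambda)$ and $\|B\|^2$ into $\|B\|^2/\lambda$, and therefore $R(s)$ into $R(\lambda s)$. Hence
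\begin{equation}
\Omega[B_\lambda]=-\frac{1}{2\pi\lambda}\int_{\lambda m^2}^\infty ds\,R(s),
\end{equation}
and the mean transverse pressure is
\begin{equation}
P_\perp=\frac12\int d^2x\,({\cal T}_{11}+{\cal T}_{22})=-\frac{\partial\Omega[B_\lambda]}{\partial\lambda}\Big|_{\lambda=1}=\Omega-\frac{m^2}{2\pi}R(m^2).\label{Pp}
\end{equation}
On inserting (\ref{r}) one recovers the constant field pressure of \cite{PR}, $P_{0e\perp}=-\Omega_{0e}-B{\cal M}_{0e}$, where ${\cal M}_{0e}=-\partial\Omega_{0e}/\partial B$. By (\ref{OmR}) and (\ref{Pp}), both $-\Omega$ and $-P_\perp$ are superpositions of the functionals $R(s)$ with positive weights.

\section{The two-dimensional vacuum. Convexity}

Let $E$ denote the average over a smooth centered Gaussian field $\varphi$ on the plane, with covariance $\int_{\epsilon^2}^\infty dt\,e^{t(\nabla^2-m_0^2)}$. Let $\Lambda$ be a disc about the origin, and put $a=\sqrt{4\pi}$ and $\varphi(f)=\int d^2x\,\varphi f$. For $\zeta>0$ and real test functions $f$, the regularized sine-Gordon theory is defined by
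\begin{equation}
Z(f)=E\exp\Big[i\varphi(f)+\zeta\int_\Lambda d^2x\cos a\varphi\Big],\qquad
\Gamma(f)=\frac{Z(f)}{Z(0)}=\langle e^{i\varphi(f)}\rangle .\label{SG}
\end{equation}

Take two independent copies of $\varphi$ and write them as $\varphi_1=\xi+\eta$ and $\varphi_2=\xi-\eta$. Then $\xi$ and $\eta$ are independent Gaussian fields with the same law, and
\begin{equation}
\cos a\varphi_1+\cos a\varphi_2=2\cos a\xi\,\cos a\eta,\qquad
\varphi_1(f)+\varphi_2(g)=\xi(f+g)+\eta(f-g).
\end{equation}
The interaction is bounded, so its exponential may be expanded. This gives
\begin{equation}
Z(f)Z(g)=\sum_{j=0}^\infty\frac{(2\zeta)^j}{j!}\int_{\Lambda^j}d^2x_1\cdots d^2x_j\,\Psi_j(f+g)\,\Psi_j(f-g),\label{gram}
\end{equation}
where
\begin{equation}
\Psi_j(f)=E\Big[e^{i\xi(f)}\prod_{l=1}^j\cos a\xi(x_l)\Big]
\end{equation}
is real by the symmetry $\xi\to-\xi$.

The right side of (\ref{gram}) is a positive scalar product of two vectors $\Psi(f+g)$ and $\Psi(f-g)$. Setting $g=0$ shows that the squared norm of $\Psi(f)$ is $Z(f)Z(0)$. In particular $Z(f)>0$, because $\Psi_0(f)>0$. The Cauchy-Schwarz inequality now reads
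\begin{equation}
\Gamma(f)^2\,\Gamma(g)^2\le\Gamma(f+g)\,\Gamma(f-g),\label{RSD}
\end{equation}
which is the sine-Gordon form of the inequality of \cite{RSD}.

Define $n(f)=\ln\Gamma(f)+\frac12\langle\varphi(f)^2\rangle$. This function is even and is smooth along every line, and $n(\tau g)=O(\tau^4)$ for small $\tau$. The variance obeys the parallelogram law, so (\ref{RSD}) implies
\begin{equation}
n(f+\tau g)+n(f-\tau g)-2n(f)\ge2n(\tau g).
\end{equation}
Divide by $\tau^2$ and let $\tau\to0$. The second derivative of $n$, at any $f$ and in any direction $g$, is found to be nonnegative. Thus $n$ is convex for all values of the cutoffs.

To remove the cutoffs we use Theorems 1.1 and 1.3 of \cite{BW}. Put $\zeta=2z/\epsilon$ and $\sqrt s=4\pi e^{-\gamma/2}z$, with $\gamma$ the Euler constant, and take the limits $\epsilon\to0$, $m_0\to0$, $\Lambda\to\mathbb R^2$ in this order. Those theorems state the following.

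(i) For smooth $f$ with compact support and zero integral, $\Gamma(f)$ converges, and $\langle\varphi(f)^2\rangle$ converges to $\int_k|\hat f|^2\int_0^1du\,v/(s+vk^2)$. (The $u$ integral is written in closed form in \cite{BW}.)

(ii) The cumulants of order $j\ge3$ of $\epsilon_{\mu\nu}\partial_\nu\varphi/\sqrt\pi$, smeared with smooth functions of compact support, converge to the connected loops of the vector current of a free Dirac field of mass $\sqrt s$. The supports may overlap, and the loop integrals converge absolutely.

Suppose first that the flux of $B$ vanishes, so that $A$ can be chosen smooth with compact support. For $X=\varphi(B)/\sqrt\pi$ these statements become
\begin{equation}
\tfrac12\langle X^2\rangle\to W_2,\qquad
(-i)^j\langle X^j\rangle_c\to(-1)^{j+1}(j-1)!\,{\rm Tr}\,Q^j\quad(j\ge3),\label{cum}
\end{equation}
with $Q=-(\sigma\cdot p-i\sqrt s)^{-1}\sigma\cdot A$. In the Appendix it is shown that (\ref{cum}) implies $\Gamma(B/\sqrt\pi)\to e^{-W}$ for any strength of the field. Therefore $n(B/\sqrt\pi)\to W_2-W=N$.

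A pointwise limit of convex functions is convex. Since $N$ is also even and vanishes at $B=0$, it is nonnegative. Moreover $\Gamma\le1$ gives $W\ge0$, which is the known inequality of \cite{BFS}. The restriction to zero flux is removed in the Appendix, by adding a distant return flux. We conclude that {\it for every $s>0$, $N$ is a convex functional of the profile $B$, and}
\begin{equation}
0\le W(s)\le W_2(s)<\frac{\|B\|^2}{12\pi s}.\label{key}
\end{equation}

The constant $1/12\pi$ cannot be lowered, since $W/W_2\to1$ for weak fields and $12\pi sW_2/\|B\|^2\to1$ for slowly varying ones. As a check, the large mass expansion $N\simeq\int d^2x\,B^4/90\pi s^3$ of \cite{Fry96} is positive and convex. For strong fields of one sign and small $s$, (\ref{fry}) can still be the better estimate of $W$.

\section{The magnetized vacuum}

By (\ref{split}) and (\ref{key}), $R(s)$ is strictly convex in $B$, and
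\begin{equation}
0<R_2(s)\le R(s)\le\frac{\|B\|^2}{12\pi s}.
\end{equation}
Inserting this in (\ref{OmR}), (\ref{P3}) and (\ref{Pp}) gives the upper bound in (\ref{main1}) and all of (\ref{main2}). Thus {\it for every profile the energy and the transverse pressure are negative, and the longitudinal pressure is positive. Both $\Omega$ and $P_\perp$ are strictly concave functionals of $B$.}

For the lower bound in (\ref{main1}) we use the estimate (\ref{Klow}) of the Appendix. Together with (\ref{WR}), it gives for $s>b$
\begin{equation}
N(s)\le\frac{\|B\|^2}{24\pi}\int_0^\infty dt\,e^{-st}(\cosh bt-1)=\frac{\|B\|^2}{24\pi s}\,\frac{b^2}{s^2-b^2}.
\end{equation}
We apply this when $s^2\ge3b^2/2$, and $N\le W_2$ otherwise, to get
\begin{equation}
N(s)\le\frac{\|B\|^2}{12\pi s}\min\Big(1,\frac{3b^2}{2s^2}\Big).\label{Nup}
\end{equation}
Let $y=3b^2/2m^4$. The integral of $s^{-1}\min(1,3b^2/2s^2)$ over $s\ge m^2$ equals $y/2$ for $y\le1$ and $(1+\ln y)/2$ for $y\ge1$. In both cases it is at most $\frac12\ln(1+3y)$, and $3y<5b^2/m^4$. This completes the proof of (\ref{main1}).

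The bound $\Omega\le\Omega_2$ is saturated by weak fields. The bound $P_\perp/\Omega>1$ is also optimal: if a given profile is made narrower, $|\Omega_2|/\|B\|^2$ grows without limit, and (\ref{main2}) forces $P_\perp/\Omega\to1$.

Concavity controls the magnetization ${\cal M}$ as well. Its projection on the profile is $-\partial\Omega[\tau B]/\partial\tau$, where either one-sided derivative may be taken. This quantity is positive and increasing for $\tau>0$, which extends the properties ${\cal M}_{0e}>0$ and $\partial{\cal M}_{0e}/\partial B>0$ noted in \cite{PR}.

We now turn to fields filling the plane. Let $B=B_0+\delta B$, where $B_0$ is constant and $\delta B$ is a smooth, bounded, statistically homogeneous random function, with
\begin{equation}
\overline{\delta B}=0,\qquad\overline{\delta B(x)\,\delta B(x')}=\int S(dk)\,e^{ik\cdot(x-x')}.
\end{equation}
It need not be Gaussian or small. Periodic fields are included, by averaging over translations. To define densities we multiply $B$ by a smooth cutoff $\chi_L(x)=\chi(x/L)$, average, divide by $L^2$ and let $L\to\infty$. Afterwards $\chi\ge0$ increases to the indicator function of the unit square. We call $\overline\Omega$ and $\overline P_\perp$ the upper limits so obtained.

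Being convex and bounded by a multiple of $\|B\|^2$, $N$ is continuous in the norm $\|B\|$, and Jensen's inequality applies to it. Since $R_2$ is quadratic, we get
\begin{equation}
\overline{R[\chi_LB]}\ge R[\chi_LB_0]+\int S(dk')\int_k|\hat\chi_L(k-k')|^2q(s,k).
\end{equation}
By (\ref{slow}), the first term divided by $L^2$ tends to $\int d^2x\,r(s;B_0\chi)$. In the second, $|\hat\chi_L|^2/(2\pi L)^2$ tends to $\|\chi\|^2$ times a delta function. All terms are nonnegative, so Fatou's lemma can be used in the integrals over $k'$ and $s$. From (\ref{OmR}) and (\ref{Pp}) it follows that
\begin{align}
\overline\Omega&\le\Omega_{0e}(B_0)-\int S(dk)\,\Pi(k^2),\label{ran1}\\
\overline P_\perp&\le P_{0e\perp}(B_0)-\int S(dk)\,\big[\Pi(k^2)+k^2\Pi'(k^2)\big].\label{ran2}
\end{align}
For $\delta B=0$ both are equalities, by (\ref{Nup}) and dominated convergence. Hence {\it at a given mean flux density, the uniform field has the largest vacuum energy and the largest transverse pressure.} A lowering of the energy by field gradients was found in \cite{CDD}, at the first order of the derivative expansion in $2+1$ dimensions. Equations (\ref{ran1}) and (\ref{ran2}) hold for fluctuations of any amplitude and wavelength.

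\section{The Casimir cavity}

Let the Dirac field be confined between two plates normal to ${\bf B}$, a distance $d$ apart, by bag boundary conditions. Let it be at temperature $T$ and zero chemical potential. (The constant field problem at $T=0$ is treated in \cite{Elizalde}.) With a second set of Pauli matrices $\tau_i$, the Hamiltonian is
\begin{equation}
H=D\otimes1+\sigma_3\otimes h,\qquad h=\tau_1p_3+\tau_3m,
\end{equation}
and the boundary conditions act only on the second factor. The two terms anticommute, so $H^2=D^2+h^2$ for any profile. The eigenvalues of $h$ are $\pm(m^2+k_j^2)^{1/2}$, where
\begin{equation}
k_jd=(j-\tfrac12)\pi+\arctan(m/k_j),\qquad j=1,2,\dots\label{bag}
\end{equation}

With $\omega_l=(2l+1)\pi T$, the tower of squared masses is $s_{lj}=m^2+k_j^2+\omega_l^2$. Before renormalization, the field dependent free energy per unit length is $(2T/d)\sum_{l,j}W(s_{lj})$. In the proper time integral this replaces the vacuum weight $\vartheta_0$ by $\vartheta$, where
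\begin{equation}
\vartheta_0(t)=\frac{e^{-m^2t}}{2\pi t},\qquad\vartheta(t)=\frac{2T}{d}\sum_{l,j}e^{-ts_{lj}}.
\end{equation}
Subtracting the same counterterm as in (\ref{Om}), we obtain
\begin{equation}
F=\frac12\int_0^\infty\frac{dt}{t}\Big[\vartheta K-\vartheta_0\frac{t\|B\|^2}{6\pi}\Big]
=-\frac{2T}{d}\sum_{l,j}R(s_{lj})-\frac{\|B\|^2}{12\pi}\int_0^\infty dt\,(\vartheta_0-\vartheta).\label{F}
\end{equation}
The sum converges, because $R=O(s^{-2})$ by (\ref{split}) and (\ref{Nup}).

The sign of the last term follows from the correspondence between the plates and a temperature $T_{Cas}=1/2d$, stressed in \cite{PR}. By (\ref{bag}), $k_j^2$ exceeds $[(2j-1)\pi T_{Cas}]^2$ by an amount between $0$ and $2m/d$. Poisson summation then gives
\begin{equation}
e^{-2mt/d}\,\theta(T)\,\theta(T_{Cas})\le\frac{\vartheta}{\vartheta_0}\le\theta(T)\,\theta(T_{Cas}),
\end{equation}
where, with $w=e^{-1/4T^2t}$,
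\begin{equation}
\theta(T)=\sum_{l=-\infty}^\infty(-1)^lw^{l^2}=\prod_{l=1}^\infty\frac{1-w^l}{1+w^l}<1 .
\end{equation}
Thus $\vartheta_0-\vartheta$ is positive. It is also bounded as $t\to0$, so its integral is finite. Both terms in (\ref{F}) are therefore negative and concave: {\it at any temperature and plate separation, the free energy induced by the field is a negative, strictly concave functional of the profile.} The cases $T=0$ and $d=\infty$ are obtained by replacing the corresponding sum by an integral.

\section{Discussion}

For the average pressure $\langle p\rangle=(P_3+2P_\perp)/3$, Eq.~(\ref{main2}) gives for every profile
\begin{equation}
\langle p\rangle<\frac{\Omega}{3}<0,\qquad\Omega+3\langle p\rangle=2P_\perp<0 .
\end{equation}
The ratio $\langle p\rangle/\Omega$ thus always exceeds the Casimir value $1/3$, which it approaches for narrow tubes. The stronger inequality $\langle p\rangle/\Omega>1$ stated in \cite{PR} holds for weak constant fields, where the ratio is $5/3$. It fails for strong constant fields, where $|\Omega_{0e}|/B^2$ grows logarithmically and the ratio again tends to $1/3$.

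The negative contribution of the vacuum to $\rho+3p$, on which the cosmological discussion of \cite{PR} is based, therefore does not require the strength of the field to be constant in each domain. Its size, however, is limited. The Maxwell field has energy and transverse pressure both equal to $\Omega_M=\|B\|^2/8\pi\alpha$. Let $\bar k^2=\|\nabla B\|^2/\|B\|^2$. Concavity of the logarithm in (\ref{Om2}) gives $|\Omega_2|\le(\|B\|^2/24\pi^2)\ln(1+\bar k^2/5m^2)$, and (\ref{main1}), (\ref{main2}) lead to
\begin{equation}
\frac{|P_\perp|}{\Omega_M}\le\frac{\alpha}{3\pi}\Big[1+\ln\Big(1+\frac{\bar k^2}{5m^2}\Big)+\frac12\ln\Big(1+\frac{5b^2}{m^4}\Big)\Big].
\end{equation}
No profile can make the integrated $\rho+3p$ of field plus vacuum negative unless the bracket exceeds $3\pi/\alpha$. This requires fields or gradients exponentially large in $1/\alpha$.

Our results are exact in the external field, but they are one-loop results and refer to quantities integrated over the cross section. They do not fix the sign of the local energy density, nor that of the force between the plates. Fields with curved lines of force do not reduce to two dimensions, and whether their vacuum energy is always negative is not decided here.

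\section{Appendix}

{\it Heat kernel estimates.} The Feynman-Kac-It\^o formula \cite{Simon} gives
\begin{equation}
\kappa(t,x)=\frac{1}{2\pi t}\,\langle\cos\Phi\,\cosh Y-1\rangle_t .\label{FK}
\end{equation}
The average is over closed Brownian paths $x(\tau)$ of duration $t$ based at $x$, with generator $\nabla^2$. Here $\Phi=\oint A\cdot dx$ and $Y=\int_0^tB(x(\tau))\,d\tau$, so that $|Y|\le bt$. One has
\begin{align}
\int d^2x\,\langle Y^2\rangle_t&=t^2\int_k|\hat B|^2\int_0^1du\,e^{-vtk^2}\le t^2\|B\|^2,\nonumber\\
\int d^2x\,\langle\Phi^2\rangle_t&=t^2\int_k|\hat B|^2\int_0^1du\,(1-4v)\,e^{-vtk^2}\le\frac{t^2\|B\|^2}{3}.
\end{align}
The first line is a Gaussian average. The second follows from the first and (\ref{W2}), since $4\pi tK_2=\int d^2x\,\langle Y^2-\Phi^2\rangle_t$. From $\cos\Phi\ge1-\Phi^2/2$ we get
\[
\cos\Phi\cosh Y-1\ge\tfrac12(Y^2-\Phi^2)-\tfrac12\Phi^2(\cosh bt-1),
\]
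and hence
\begin{equation}
K(t)\ge K_2(t)-\frac{t\|B\|^2}{12\pi}(\cosh bt-1).\label{Klow}
\end{equation}
From $|\cos\Phi\cosh Y-1|\le\cosh Y-1+\Phi^2/2$ we get
\begin{equation}
|K(t)|\le t\|B\|^2\qquad(bt\le1).\label{small}
\end{equation}

A path reaches a distance $\varrho$ from $x$ with probability at most $4e^{-\varrho^2/2t}$. So, if two fields bounded by $b$ coincide in the disc of radius $\varrho$ about $x$, their kernels satisfy
\begin{equation}
|\kappa-\kappa'|\le\frac{4}{\pi t}\,e^{bt-\varrho^2/2t}.\label{local}
\end{equation}
Since $D^2\ge0$, the diagonal ${\rm tr}\,e^{-tD^2}(x,x)$ is nonnegative and decreases with $t$. By (\ref{FK}) at $t=1/b$, this gives $|\kappa|\le b$ for $bt\ge1$. We use this bound within a distance $2t\sqrt b$ of the support of $B$. Farther away we use (\ref{local}) with $\kappa'=0$, where the exponent is at most $-\varrho^2/4t$. If the support is covered by two discs of radius $\ell$, the result is
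\begin{equation}
|K(t)|\le C_b\,(1+\ell^2)(1+t^2)\qquad(bt\ge1),\label{large}
\end{equation}
with $C_b$ depending only on $b$.

{\it The determinant.} Let $A$ have compact support, and let $G_0(z)=(\sigma\cdot p-z)^{-1}$ and $Q(z)=-G_0\,\sigma\cdot A$. The Kato-Seiler-Simon inequality \cite{Trace} gives ${\rm Tr}\,|Q(z)|^3\le C|z|/|{\rm Im}\,z|^2$. For $Q=Q(i\sqrt s)$ the regularized determinant $\det_3(1+\tau Q)$ is therefore an entire function of $\tau$. It has no real zeros, because $\sigma\cdot(p-\tau A)$ is self-adjoint for real $\tau$. We need the standard identity \cite{Fry92,Fry96}
\begin{equation}
N(s)=\ln{\det}_3(1+Q),\label{det3}
\end{equation}
whose proof we recall.

Let ${\cal R}[\cdot]$ denote what is left of an operator after removing its terms of order $0$, $1$ and $2$ in $A$. For $G=(D-z)^{-1}$ one has ${\cal R}[G]=-Q(z)^3G$, which is of trace class. Integration against $e^{-tz^2}$ along ${\rm Im}\,z=\pm t^{-1/2}$ shows that ${\cal R}[e^{-tD^2}]$ has trace norm at most $C\sqrt t$. Its trace is $K-K_2$. At $z=i\mu$, with $\mu=\sqrt s$, one has $\partial_\mu Q=iG_0Q$ and $G+\sigma_3G\sigma_3=2i\mu(D^2+s)^{-1}$. Therefore
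\begin{align}
\partial_\mu\ln{\det}_3(1+Q)&={\rm Tr}\big[(1+Q)^{-1}Q^2\partial_\mu Q\big]=-i\,{\rm Tr}\,{\cal R}[G]\nonumber\\
&=\mu\,{\rm Tr}\,{\cal R}[(D^2+s)^{-1}]=\mu\int_0^\infty dt\,e^{-st}(K-K_2)=\partial_\mu N .
\end{align}
Both sides of (\ref{det3}) vanish as $\mu\to\infty$, so they are equal.

By (\ref{cum}), the coefficients $\langle(-iX)^j\rangle/j!$ converge to the Taylor coefficients $c_j$ of the entire function $e^{-\tau^2W_2}\det_3(1+\tau Q)$. For any values of the cutoffs,
\begin{equation}
\Big|\langle e^{-iX}\rangle-\sum_{j<2J}\frac{\langle(-iX)^j\rangle}{j!}\Big|\le\frac{\langle X^{2J}\rangle}{(2J)!}.
\end{equation}
When the cutoffs are removed the right side becomes $|c_{2J}|$, which tends to zero as $J\to\infty$. Since $\Gamma$ is even, it follows that $\Gamma(B/\sqrt\pi)\to e^{-W_2}\det_3(1+Q)=e^{-W}$. Convergence of the loop series for $W$ is not needed.

{\it Nonzero flux.} For any $B$ the field $B^{(y)}(x)=B(x)-B(x-y)$ has zero flux, and it depends linearly on $B$. Apply (\ref{local}) in the two half planes of points nearer to $0$ and nearer to $y$. As $\kappa$ is even in the field, one finds $K[B^{(y)}]\to2K[B]$ for each $t$ when $|y|\to\infty$. The bounds (\ref{small}) and (\ref{large}) are uniform for large $|y|$, so $W[B^{(y)}]\to2W[B]$ by dominated convergence. The same limit holds for $W_2$, by the Riemann-Lebesgue lemma. Hence the convexity of $N$ and the inequalities $0\le W\le W_2$ extend to arbitrary flux.

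{\it Slowly varying fields.} Let $B^L(x)=B(x/L)$. In the radial gauge centered at $Lx$, the potential and its first derivatives converge locally, as $L\to\infty$, to those of the constant field $B(x)$. Thus $\Phi$ and $Y$ converge in probability. The integrand of (\ref{FK}) is bounded, so $\kappa(t,Lx)$ tends to its constant field value. The integral over $x$ is dominated by means of (\ref{local}), and that over $t$, after division by $L^2$, by means of (\ref{small}) and (\ref{large}). We obtain
\begin{equation}
\lim_{L\to\infty}L^{-2}R(s)[B^L]=\int d^2x\,r(s;B(x)).\label{slow}
\end{equation}

\end{document}
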